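\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist[enumerate]{label=(\alph*)}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\inv}{^{-1}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\CF}{\operatorname{CF}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\br}{\operatorname{br}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

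\title{The local structure of perfect isometries and derived equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every perfect isometry between blocks of finite groups is assembled from isometries between lattices of Brauer characters of centralizers. Consequently, two blocks are perfectly isometric if and only if their generalized decomposition matrices agree up to basic sets, signs, roots of unity, and a reordering which respects the ordinary decomposition matrix. For principal blocks, the character ring of the fusion system is invariant under perfect isometries, and its $\lambda$-ring structure is invariant under derived equivalences over a $p$-adic ring, splendid or not. For arbitrary blocks, such a derived equivalence matches the Brauer elements of order $p$ together with their Cartan forms.
\end{abstract}

\maketitle

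\section{Introduction}

When Brou\'e formulated his abelian defect group conjecture in \cite{Br90}, he distinguished two kinds of relation between blocks. \textit{Perfect isometries} and derived equivalences are global, and their definitions involve no blocks of proper subgroups. \textit{Isotypies} are local: they come with a matching of the $p$-elements of two defect groups, and they preserve generalized decomposition numbers. A derived equivalence induces a perfect isometry, and it is natural to ask how much local information it carries as well.

The known answers rest on a hypothesis about vertices or sources. Rickard showed in \cite{Ri96} that a \textit{splendid} equivalence, that is, one given by $p$-permutation bimodules with diagonal vertices, induces an isotypy. Puig proved in \cite{Pu99} that the more general basic equivalences preserve defect groups and fusion. On the level of Grothendieck groups the same role is played by the $p$-permutation equivalences of Boltje and Xu \cite{BX08}. Boltje and Perepelitsky \cite{BP25} attached Brauer pairs to these, and found that the equivalence itself determines the matching of local blocks. Breland and Miller \cite{BM23} did the same for splendid Rickard equivalences, and proved that a splendid complex and its Lefschetz invariant have the same Brauer pairs.

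All of this work depends on the Brauer construction, which behaves badly on arbitrary complexes. Without it, the standard invariants of a derived equivalence are global ones, such as the center, the defect, the heights of characters and the Cartan form. The problem of recovering local structure from the block algebra alone goes back to Scott \cite{Sc90}, who considered principal blocks.

In this paper we show that a large part of the local theory needs no hypothesis on vertices, and indeed needs no bimodule. It is known that blocks with the same generalized decomposition matrices are perfectly isometric; see the theorem of Horimoto and Watanabe in \cite{Sa20}. Our main result is the converse. It combines Corollary \ref{cor:matrices} and Theorem \ref{thm:galois}.

\begin{theorem}\label{intro1}
Let $A$ and $B$ be $p$-blocks of finite groups and let $I:\Z\Irr(B)\to\Z\Irr(A)$ be a bijective isometry. The following are equivalent:
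\begin{enumerate}
\item $I$ is perfect.
\item For a suitable choice of basic sets, there are a bijection $\psi\mapsto\psi'$ from the columns of the generalized decomposition matrix of $B$ to those of $A$, matching the columns of ordinary decomposition numbers, and $p$-power roots of unity $\varepsilon_\psi$ such that
\[ d_{I(\chi),\psi'}=\varepsilon_\psi\, d_{\chi,\psi}\quad\text{for all }\chi\in\Irr(B)\text{ and all }\psi. \]
\end{enumerate}
If $p$ is odd and $A$ and $B$ are perfectly isometric, then some perfect isometry satisfies (b) with all $\varepsilon_\psi=1$. It commutes with all Galois automorphisms which fix the $p'$-roots of unity.
\end{theorem}

The closest earlier result we know concerns group algebras of $p$-groups, which are perfectly isometric exactly when the groups have the same character table \cite{Sa20}; see also \cite{PR26} for cyclic groups. For recent work on fields of values in connection with isotypies, see \cite{Li26}.

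Theorem \ref{intro1} lets us recover information about fusion. For a fusion system $\calA$ on $D$, let $R(\calA)$ be the ring of virtual characters of $D$ which are constant on $\calA$-conjugacy classes. The next statement follows from Proposition \ref{prop:principal}, Theorem \ref{thm:beta} and Theorem \ref{thm:power}.

\begin{theorem}\label{intro2}
Let $A$ and $B$ be the principal blocks of $\calO G$ and $\calO H$, with fusion systems $\calA$ and $\calB$. A perfect isometry between them determines a bijection $\beta$ from the classes of $p$-elements of $H$ to those of $G$ with the following properties.
\begin{enumerate}
\item $|C_G(\beta(v))|_p=|C_H(v)|_p$ for all $v$.
\item Composition with $\beta$ is a ring isomorphism $R(\calA)\to R(\calB)$.
\item If the isometry comes from a derived equivalence over $\calO$, then $\beta$ commutes with all power maps, and the isomorphism in (b) is one of $\lambda$-rings.
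\end{enumerate}
\end{theorem}

For elements of order $p$ we can say more, and for all blocks. This is Theorem \ref{thm:orderp} together with Corollary \ref{cor:exponent}.

\begin{theorem}\label{intro3}
A derived equivalence over $\calO$ between arbitrary blocks $A$ and $B$ induces a bijection between their classes of Brauer elements of order $p$, compatible with the generalized decomposition maps. Corresponding centralizer blocks have the same defect, the same number of simple modules, and integrally equivalent Cartan forms. If a defect group of $A$ has exponent $p$, then $R(\calA)\cong R(\calB)$ as $\lambda$-rings.
\end{theorem}

We also deduce that perfect isometries preserve the isomorphism type of an abelian defect group (Corollary \ref{cor:abelian}).

These results stop short of an isotypy, and they must. The $2$-blocks $\calO D_8$ and $\calO Q_8$ are perfectly isometric although the groups have different power maps, and Huang \cite{Hu26} has found Morita equivalent blocks which are not globally isotypic. One point we leave unresolved. Two columns in Theorem \ref{intro1} which belong to one Brauer element of $B$ might be sent to different Brauer elements of $A$. This can only happen if the Cartan matrix of some block is decomposable as an integral quadratic form, and it is a question of Sambale (see \cite{Sa17}) whether such a block exists. The three theorems above do not depend on the answer.

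The method is as follows. The Brauer characters of all the centralizer blocks of $A$ span a positive definite lattice. Perfection is a $p$-adic condition, but $p$ is totally ramified in the relevant cyclotomic field, so a perfect isometry preserves this lattice over the cyclotomic integers. Positivity then leaves it very little freedom. Integrality and positivity interact in the same way in the class sum correspondence for integral group rings.

Section 2 contains the facts about lattices that we need. Section 3 collects preliminaries on generalized decomposition maps and source idempotents. Section 4 determines the form of a perfect isometry. Section 5 constructs the bijection $\beta$, and Section 6 treats derived equivalences. Finally, Section 7 gives the applications to Galois actions and to abelian defect groups.

\textbf{Notation and conventions:} Throughout, $G$ and $H$ are finite groups, and $\calO$ is a complete discrete valuation ring with maximal ideal $\frm$, algebraically closed residue field $k$ of characteristic $p$, and fraction field $K$ of characteristic $0$. We assume that $K$ contains the roots of unity of order $p|G||H|$. We fix a primitive $p^N$-th root of unity $\zeta\in K$, where $p^N=p|G\times H|_p$. For $m$ prime to $p$, the element $\sigma_m\in\Gal(\Q(\zeta)/\Q)$ sends $\zeta$ to $\zeta^m$. The letters $A$ and $B$ denote blocks of $\calO G$ and $\calO H$, with reductions $\bar A$ and $\bar B$ modulo $\frm$. Modules are finitely generated, complexes are bounded, and isometries are bijective.

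\section{Lattices over cyclotomic integers}

The results of this section belong to the arithmetic theory of quadratic forms. Lemma \ref{lem:projections}(a) is a form of Eichler's theorem on unique decomposition \cite{Ei52}, and statements like Proposition \ref{prop:rigid} go back to Bartels and Kitaoka \cite{BK80}. We include proofs.

\begin{definition}
A \textit{lattice} is a free $\Z$-module $L$ of finite rank with a positive definite symmetric bilinear form taking values in $\Q$. Its dual lattice in $\Q\otimes L$ is denoted by $L^\#$. We set $L_\zeta:=\Z[\zeta]\otimes L$ and extend the form to a hermitian form on $L_\zeta$. This form is positive definite under every embedding of $\Q(\zeta)$ into $\mathbb{C}$. A \textit{projection} of $L_\zeta$ is a self-adjoint idempotent $\Z[\zeta]$-endomorphism.
\end{definition}

The group $\Gal(\Q(\zeta)/\Q)$ acts on matrix entries with respect to $\Z$-bases. Since it is abelian and the Gram matrices are rational, it takes projections to projections and isometries to isometries.

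\begin{lemma}\label{lem:projections}
Let $L$ be a lattice.
\begin{enumerate}
\item Any two projections of $L_\zeta$ commute.
\item Every projection of $L_\zeta$ maps $L$ into $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\pi,\pi'$ be projections and set $a:=\pi\pi'\pi$. The eigenvalues of $a$ are algebraic integers, and all of their conjugates lie in $[0,1]$. Taking norms shows that they are $0$ or $1$. As $a$ is self-adjoint, $a^2=a$. Now $x:=(1-\pi)\pi'\pi$ satisfies $x^*x=a-a^2=0$, so $x=0$. Thus $\pi'\pi=a$ is self-adjoint, and so equals $\pi\pi'$.

(b) Let $\sigma\in\Gal(\Q(\zeta)/\Q)$. The projections $\pi$ and $\sigma(\pi)$ commute, and they are congruent modulo $1-\zeta$. Hence $\pi(1-\sigma(\pi))$ and $\sigma(\pi)(1-\pi)$ are idempotents divisible by $1-\zeta$, and so are zero. Therefore $\sigma(\pi)=\pi$.
\end{proof}

The projections thus form a finite Boolean algebra. We call the images in $L$ of the minimal nonzero projections the \textit{components} of $L$. They are indecomposable, $L$ is their orthogonal sum, and for a component $M$ the only projections of $M_\zeta$ are $0$ and $1$.

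\begin{lemma}\label{lem:scalar}
Let $M$ be an indecomposable lattice and $\omega$ a primitive $p$-th root of unity. An isometry $g$ of $M_\zeta$ with $g\equiv1\pmod{1-\omega}$ is multiplication by a power of $\omega$.
\end{lemma}
\begin{proof}
An eigenvalue $\alpha$ of $g$ is an algebraic integer whose conjugates all have absolute value $1$, so it is a root of unity. Since $(\alpha-1)/(1-\omega)$ is an algebraic integer, $\alpha^p=1$. The orthogonal projection onto the $\omega^r$-eigenspace of $g$ is therefore
\[ \prod_{s\in\Z/p,\ s\neq r}\frac{g-\omega^s}{\omega^r-\omega^s}. \]
Each factor preserves $M_\zeta$, because its numerator is divisible by $1-\omega$ and its denominator is an associate of $1-\omega$. Hence each of these projections is $0$ or $1$.
\end{proof}

\begin{prop}\label{prop:rigid}
Let $L,L'$ be lattices and let $J:L_\zeta\to L'_\zeta$ be a $\Z[\zeta]$-linear isometry. There are a bijection $M\mapsto M'$ between the components of $L$ and $L'$, isometries of lattices $\theta_M:M\to M'$, and elements $\varepsilon_M\in\langle\zeta\rangle$ such that $J=\bigoplus_M\varepsilon_M\theta_M$.
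\end{prop}
\begin{proof}
Conjugation by $J$ matches the minimal projections, so we may assume that $L$ and $L'$ are indecomposable. Write $\zeta_n$ for a primitive $p^n$-th root of unity. Multiply $J$ by a power of $\zeta$ so that its matrix has entries in $\Z[\zeta_n]$ with $n\geq1$ as small as possible.

Suppose $n\geq2$. Set $\omega:=\zeta_n^{p^{n-1}}$ and $\sigma:=\sigma_{1+p^{n-1}}$, so that $\sigma(\zeta_n)=\omega\zeta_n$. Then $\sigma$ acts trivially on $\Z[\zeta_n]/(1-\omega)$. By Lemma \ref{lem:scalar}, $J\inv\sigma(J)=\omega^r$ for some $r$. Thus $\zeta_n^{-r}J$ is fixed by $\sigma$ and has entries in $\Z[\zeta_{n-1}]$, a contradiction.

Hence $n=1$, and we are done if $p=2$. For odd $p$, let $\omega:=\zeta_1$ and let $m$ be a primitive root modulo $p$. Again $J\inv\sigma_m(J)=\omega^r$ for some $r$. Choose $s$ with $s(m-1)+r\equiv0\pmod p$. Then $\omega^sJ$ is fixed by $\sigma_m$, so it has entries in $\Z$.
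\end{proof}

\section{Block-theoretic preliminaries}

We refer to \cite{Na98}, \cite{Th95} and \cite{Li18} for the standard results used in this section. Let $\CF(A)$ be the $K$-span of $\Irr(A)$, whose elements we extend linearly to $KG$. Let $\CF(A,\calO)$ consist of the functions with values in $\calO$. It is the dual of the free $\calO$-module $A/[A,A]$.

\begin{definition}
\begin{enumerate}
\item A \textit{Brauer element} of $A$ is a pair $(u,e)$ such that $(\langle u\rangle,e)$ is an $A$-Brauer pair. We lift $e$ to $\calO C_G(u)$ without comment. Fix a maximal $A$-Brauer pair $(D,e_D)$, with fusion system $\calA$. For $u\in D$, define $e_u$ by $(\langle u\rangle,e_u)\leq(D,e_D)$. Then $u\mapsto(u,e_u)$ induces a bijection from the $\calA$-classes of $D$ to the $G$-classes of Brauer elements of $A$. We fix a set $[\calA]\subseteq D$ of class representatives $u$ with $\langle u\rangle$ fully centralized. For these, $C_D(u)$ is a defect group of $e_u$.

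\item For $u\in D$, let $L_A(u)$ be the $\Z$-span of the irreducible Brauer characters of $e_u$. A \textit{basic set} is a $\Z$-basis of $L_A(u)$. We make $L_A(u)$ a lattice by
\[ \langle\varphi,\psi\rangle:=\frac1{|C_G(u)|}\sum_s\varphi(s)\psi(s\inv), \]
where $s$ runs over the $p$-regular elements of $C_G(u)$. Its Gram matrix is the inverse of the Cartan matrix $C_u$ of $e_u$, and $L_A(u)^\#\subseteq L_A(u)$ is spanned by the Brauer characters of the projective modules. Let $L_A$ be the orthogonal sum of the $L_A(u)$ for $u\in[\calA]$.

\item The \textit{generalized decomposition map} $d_A^u:\CF(A)\to K\otimes L_A(u)$ is given by $d_A^u(\eta)(s):=\eta(use_u)$. The coordinates $d^u_{\chi\varphi}$ of $d_A^u(\chi)$, for $\chi\in\Irr(A)$, are the generalized decomposition numbers. We set $d_A:=(d_A^u)_{u\in[\calA]}$.
\end{enumerate}
For $B$ we use the corresponding notation $(E,f_E)$, $\calB$, $f_v$, $[\calB]$, $L_B(v)$, $C_v$, $L_B$, $d_B^v$ and $d_B$.
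\end{definition}

The following facts are due to Brauer.

\begin{prop}\label{prop:brauer}
\begin{enumerate}
\item The map $d_A$ restricts to an isometry of hermitian spaces $\Q(\zeta)\Irr(A)\to\Q(\zeta)\otimes L_A$. Its matrix has entries in $\Z[\zeta]$, and the inverse matrix has entries in $\Z[\zeta,1/p]$.
\item The map $d_A$ sends $\CF(A,\calO)$ onto $\calO\otimes L_A$. It sends the functions which vanish on $p$-singular elements onto $K\otimes L_A(1)$. Moreover, $d_A^1(\Z\Irr(A))=L_A(1)$.
\item For $m$ prime to $p$, we have $d^{u^m}_{\chi\varphi}=\sigma_m(d^u_{\chi\varphi})$.
\item For $u\in[\calA]$, the group $L_A(u)/L_A(u)^\#$ has exponent $|C_D(u)|$, and this number occurs exactly once among the elementary divisors of $C_u$.
\end{enumerate}
\end{prop}
\begin{proof}
See \cite[Chapters 2, 3 and 5]{Na98}. Part (a) restates the fact that the generalized decomposition matrix is square and satisfies
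\begin{equation}\label{eq:orth}
\sum_{\chi\in\Irr(A)}d^u_{\chi\varphi}\overline{d^{u'}_{\chi\psi}}=\delta_{uu'}(C_u)_{\varphi\psi}\qquad(u,u'\in[\calA]),
\end{equation}
where each $\det C_u$ is a power of $p$. For (b), recall that the irreducible Brauer characters of a finite group form an $\calO$-basis of the $\calO$-valued class functions on its $p$-regular elements. Hence $d_A$ maps $\CF(A,\calO)$ into $\calO\otimes L_A$. Conversely, the second main theorem gives $\eta(us)=\sum_e\eta(use)$, summed over the Brauer elements $(u,e)$ of $A$, and each term is a value of some $d_A^{u'}(\eta)$ with $u'\in[\calA]$.
\end{proof}

\begin{definition}
Let $u\in[\calA]$. We have $L_A(u)/L_A(u)^\#=\bigoplus_MM/M^\#$, summed over the components of $L_A(u)$. By Proposition \ref{prop:brauer}(d), exactly one component $M$ is such that $M/M^\#$ has exponent $|C_D(u)|$. We call it the \textit{main component} and denote it by $M_A(u)$. For the same reason,
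\[ N_A(u):=\{x\in L_A(u)\mid |C_D(u)|\,x\in pL_A(u)^\#\} \]
has index $p$ in $L_A(u)$ and contains every other component.
\end{definition}

Fix source idempotents $i\in A^D$ and $j\in B^E$ belonging to $(D,e_D)$ and $(E,f_E)$. We use two results of Puig.

First, let $a$ be a primitive idempotent of $A^{\langle u\rangle}$. If $\br_{\langle u\rangle}(a)=0$, then $\chi(ua)=0$. Otherwise $\chi(ua)=d^u_{\chi\varphi}$, where $\varphi$ is afforded by the unique simple $kC_G(u)$-module $S_\varphi$ not annihilated by $\br_{\langle u\rangle}(a)$ \cite[\S43]{Th95}. Since $\br_{\langle u\rangle}(i)$ lies in the block $e_u$, it follows that
\begin{equation}\label{eq:puig}
\eta(ui)=\nu_u(d_A^u(\eta))\qquad(\eta\in\CF(A),\ u\in D),
\end{equation}
where $\nu_u$ is the linear form with $\nu_u(\varphi):=\dim_k\br_{\langle u\rangle}(i)S_\varphi$.

Second, a source idempotent annihilates no simple module of its block, and a source algebra has a simple module of dimension prime to $p$ \cite[\S38, \S44]{Th95}. We say that $\eta\in\Z\Irr(A)$ has \textit{height zero} if $\eta(i)$ is prime to $p$. Such $\eta$ exist, by the last assertion of Proposition \ref{prop:brauer}(b).

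\begin{lemma}\label{lem:height}
\begin{enumerate}
\item If $\eta\in\Z\Irr(A)$ has height zero, then $\eta(ui)\notin\frm$ for all $u\in D$.
\item For $u\in[\calA]$, the kernel of $\nu_u$ modulo $p$ on $L_A(u)$ is $N_A(u)$.
\item A virtual character $\eta$ has height zero if and only if $d_A^1(\eta)\notin N_A(1)$. In this case $d_A(\eta)$ has nonzero projection to every main component.
\end{enumerate}
\end{lemma}
\begin{proof}
The function $u\mapsto\eta(ui)$ is a virtual character of the $p$-group $D$, so its values are congruent modulo $\frm$. This proves (a). By \eqref{eq:puig} it also shows that $\nu_u$ is nonzero modulo $p$.

If $U$ is a projective $kC_G(u)$-module, then $\br_{\langle u\rangle}(i)U$ is a summand of $U$ as a $kC_D(u)$-module, so its dimension is divisible by $|C_D(u)|$. Hence $\nu_u(N_A(u))\subseteq p\Z$, and (b) follows by comparing indices. Part (c) follows from (a), (b) and \eqref{eq:puig}.
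\end{proof}

Let $\lambda:D\to\Z[\zeta]$ be constant on $\calA$-classes. For $\eta\in\CF(A)$, Brou\'e and Puig define $\lambda*\eta\in\CF(A)$ by $d_A^u(\lambda*\eta)=\lambda(u)d_A^u(\eta)$ for all $u\in D$.

\begin{lemma}\label{lem:star}
With $\lambda$ as above, the following are equivalent:
\begin{enumerate}
\item $\lambda\in R(\calA)$.
\item $\lambda*\eta\in\Z\Irr(A)$ for all $\eta\in\Z\Irr(A)$.
\item $\lambda*\eta\in\Z\Irr(A)$ for some $\eta\in\Z\Irr(A)$ of height zero.
\end{enumerate}
\end{lemma}
\begin{proof}
That (a) implies (b) is the theorem of Brou\'e and Puig \cite{BrP80}, and (b) clearly implies (c). Assume (c), and write $\eta_i(u):=\eta(ui)$. By \eqref{eq:puig}, $\lambda\eta_i=(\lambda*\eta)_i$ lies in the character ring $R(D)$. The ring $\Z_{(p)}\otimes R(D)$ is local, and $\eta_i$ is a unit in it because its degree is prime to $p$. So the multiplicities of the irreducible characters of $D$ in $\lambda$ lie in $\Z_{(p)}$. They also lie in $|D|\inv\Z[\zeta]$, so they are integers.
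\end{proof}

\begin{remark}\label{rem:separate}
The ring $R(\calA)$ separates the $\calA$-classes of $D$. Indeed, being constant on $\calA$-classes means that $\lambda|_P=\lambda\circ\phi$ for all morphisms $\phi:P\to D$ in $\calA$. These are linear equations with integer coefficients in the multiplicities of $\lambda$, so their solutions over $K$ are spanned by $R(\calA)$.
\end{remark}

\section{Perfect isometries and generalized decomposition numbers}

We use the characterization in \cite[Proposition 4.1]{Br90} as our definition.

\begin{definition}
An isometry $I:\Z\Irr(B)\to\Z\Irr(A)$ is \textit{perfect} if its $K$-linear extension maps $\CF(B,\calO)$ onto $\CF(A,\calO)$, and maps the functions vanishing on $p$-singular elements onto the functions vanishing on $p$-singular elements. For any isometry $I$, we set
\[ J_I:=d_A\circ I\circ d_B\inv:\Q(\zeta)\otimes L_B\to\Q(\zeta)\otimes L_A. \]
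\end{definition}

\begin{theorem}\label{thm:main}
Let $I:\Z\Irr(B)\to\Z\Irr(A)$ be a perfect isometry.
\begin{enumerate}
\item There are a bijection $M\mapsto M'$ from the components of $L_B$ to those of $L_A$, isometries of lattices $\theta_M:M\to M'$, and elements $\varepsilon_M\in\langle\zeta\rangle$ such that
\[ J_I=\bigoplus_M\varepsilon_M\theta_M. \]
\item The map $J_I$ restricts to an isometry of lattices $L_B(1)\to L_A(1)$. In particular $|D|=|E|$, and $I$ matches the virtual characters of height zero.
\end{enumerate}
\end{theorem}
\begin{proof}
By Proposition \ref{prop:brauer}(a), $J_I$ is an isometry of hermitian spaces whose matrix has entries in $\Z[\zeta,1/p]$. Since $I$ is perfect, Proposition \ref{prop:brauer}(b) shows that these entries lie in $\calO$. There is only one prime of $\Z[\zeta]$ above $p$, so
\[ \Z[\zeta,1/p]\cap\calO=\Z[\zeta]. \]
The same argument applies to $I\inv$. Thus $J_I$ is an isometry $(L_B)_\zeta\to(L_A)_\zeta$, and (a) follows from Proposition \ref{prop:rigid}.

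By Proposition \ref{prop:brauer}(b), $J_I$ maps $\Q(\zeta)\otimes L_B(1)$ onto $\Q(\zeta)\otimes L_A(1)$. It therefore also matches their orthogonal complements, so $d_A^1\circ I=J_I\circ d_B^1$. Applying this to $\Z\Irr(B)$ gives $J_I(L_B(1))=L_A(1)$. By Proposition \ref{prop:brauer}(d), $|D|=|E|$, and so $J_I(N_B(1))=N_A(1)$. The last claim now follows from Lemma \ref{lem:height}(c).
\end{proof}

\begin{corollary}\label{cor:matrices}
Conditions (a) and (b) of Theorem \ref{intro1} are equivalent.
\end{corollary}
\begin{proof}
Suppose $I$ is perfect. Choose a $\Z$-basis of each component $M$ of $L_B$, and for $\psi$ in this basis set $\psi':=\theta_M(\psi)$ and $\varepsilon_\psi:=\varepsilon_M$. Each $L_B(v)$ and each $L_A(u)$ is a sum of components, so we obtain basic sets for all Brauer elements. The identity $d_A\circ I=J_I\circ d_B$ is then condition (b).

Conversely, (b) says that in suitable $\Z$-bases $J_I$ is a monomial matrix whose nonzero entries are units, and that it matches the bases of $L_B(1)$ and $L_A(1)$. Then $I$ is perfect by Proposition \ref{prop:brauer}(b).
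\end{proof}

\section{Brauer elements for perfect isometries}

In this section $I:\Z\Irr(B)\to\Z\Irr(A)$ is a perfect isometry and $J:=J_I$. The following notion takes the place of the Brauer pairs of an equivalence in \cite{BP25} and \cite{BM23}.

\begin{definition}
For $u\in[\calA]$ and $v\in[\calB]$, let $J_{u,v}:L_B(v)_\zeta\to L_A(u)_\zeta$ be the corresponding matrix block of $J$. We call $(u,v)$ an \textit{$I$-Brauer element} if $J_{u,v}\neq0$, that is, if $J$ sends some component of $L_B(v)$ into $L_A(u)_\zeta$.
\end{definition}

Each Brauer element has exactly one main component. To obtain a bijection between $[\calB]$ and $[\calA]$, it therefore suffices to describe the main components in terms that $I$ preserves.

\begin{definition}
A virtual character $\eta\in\Z\Irr(A)$ is \textit{pure} if $d_A^u(\eta)\in M_A(u)_\zeta$ for all $u\in[\calA]$. The block $A$ is \textit{pure} if it has a pure virtual character of height zero.
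\end{definition}

If all the lattices $L_A(u)$ are indecomposable, then $A$ is pure. For principal blocks no such assumption is needed.

\begin{prop}\label{prop:principal}
The trivial character of $G$ is pure of height zero. Hence principal blocks are pure.
\end{prop}
\begin{proof}
Let $A$ be the principal block and $u\in[\calA]$. By Brauer's third main theorem $e_u$ is principal, and $d_A^u(1_G)$ is the trivial Brauer character $1$. Let $a$ be its projection to a component of $L_A(u)$. Then $\langle a,a\rangle=\langle a,1\rangle$, that is,
\begin{equation}\label{eq:sum}
\sum_s\big(|a(s)|^2-a(s)\big)=0,
\end{equation}
where $s$ runs over the $p$-regular elements of $C_G(u)$.

Let $S$ be a cyclic $p'$-subgroup of $C_G(u)$. Then $a|_S$ is a virtual character. Its values on the generators of $S$ are the conjugates of an algebraic integer $\alpha$, each taken equally often. Let $m_1\in\Q$ and $m_2$ be the means of $a$ and $|a|^2$ over these generators. If $\alpha\neq0$, then $m_2\geq1$ by the inequality of arithmetic and geometric means. Hence $m_1\leq\sqrt{m_2}\leq m_2$, and $m_1=m_2$ only if $\alpha=1$. Grouping the terms of \eqref{eq:sum} according to $\langle s\rangle$, we conclude that $a$ takes only the values $0$ and $1$.

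The mean of $a$ over all of $S$ is an integer, so $a$ is constant on $S$. Thus $a(s)=a(1)$ for all $s$, and $a$ is $0$ or $1$. This shows that $1$ lies in a single component. Projective modules of $kC_G(u)$ have dimension divisible by $|C_D(u)|$, so the elements of $N_A(u)$ have degree divisible by $p$. Hence $1\notin N_A(u)$, and the component containing $1$ is the main one. Taking $u=1$ shows that $1_G$ has height zero.
\end{proof}

\begin{theorem}\label{thm:beta}
Suppose that $A$ and $B$ are pure. There is a unique bijection $\beta:[\calB]\to[\calA]$ such that $J$ maps $M_B(v)_\zeta$ onto $M_A(\beta(v))_\zeta$ for all $v$. Regarded as a bijection on classes, it has the following properties.
\begin{enumerate}
\item $\beta(1)=1$, and $|C_D(\beta(v))|=|C_E(v)|$ for all $v\in[\calB]$.
\item The map $\lambda\mapsto\lambda\circ\beta$ is a ring isomorphism $R(\calA)\to R(\calB)$.
\item $\beta$ commutes with the $m$-th power map for all $m$ prime to $p$.
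\end{enumerate}
\end{theorem}
\begin{proof}
A component $M$ of $L_A$ is main if and only if $d_A(\eta)$ has nonzero projection to $M_\zeta$ for every $\eta$ of height zero. One direction is Lemma \ref{lem:height}(c), and the other holds because $A$ is pure. The same is true for $B$. By Theorem \ref{thm:main}, $J$ matches the components and $I$ matches the virtual characters of height zero. So $J$ matches the main components, and this defines $\beta$.

We have $\beta(1)=1$ by Theorem \ref{thm:main}(b). The lattices $M_B(v)$ and $M_A(\beta(v))$ are isometric, and comparing the exponents of $M/M^\#$ gives (a).

Let $\eta\in\Z\Irr(B)$ be pure of height zero. Then $I(\eta)$ is pure of height zero as well. For every $\lambda:D\to\Z[\zeta]$ which is constant on $\calA$-classes, we have
\begin{equation}\label{eq:star}
I\big((\lambda\circ\beta)*\eta\big)=\lambda*I(\eta),
\end{equation}
since $d_A$ takes both sides to $\sum_v\lambda(\beta(v))J(d_B^v(\eta))$. By Lemma \ref{lem:star}, $\lambda\in R(\calA)$ if and only if $\lambda\circ\beta\in R(\calB)$. This proves (b).

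For $\lambda\in R(\calA)$, both $\lambda$ and $\lambda\circ\beta$ are virtual characters, so
\[ \lambda(\beta(v^m))=\sigma_m\big(\lambda(\beta(v))\big)=\lambda(\beta(v)^m). \]
Now (c) follows from Remark \ref{rem:separate}.
\end{proof}

\begin{remark}
Suppose that all the lattices $L_A(u)$ and $L_B(v)$ are indecomposable. Then the $I$-Brauer elements are exactly the pairs $(\beta(v),v)$, and Theorem \ref{thm:main} reads
\[ d_A^{\beta(v)}\circ I=\varepsilon_v\,\theta_v\circ d_B^v \]
for isometries $\theta_v:L_B(v)\to L_A(\beta(v))$ and roots of unity $\varepsilon_v$. Up to the factors $\varepsilon_v$, this is the compatibility with generalized decomposition maps required of an isotypy. The factors cannot be omitted, as multiplication by a linear character of a $p$-group shows.
\end{remark}

\section{Brauer elements for derived equivalences}

By \cite{Ri91}, the $\calO$-algebras $A$ and $B$ are derived equivalent if and only if there is a complex $C$ of $(A,B)$-bimodules, with terms projective on either side, such that $C\otimes_BC^*\cong A$ and $C^*\otimes_AC\cong B$ in the derived categories of bimodules. We fix such a complex and assume nothing about the vertices or sources of its terms. The functor $C\otimes_B-$ induces a perfect isometry $I$ \cite{Br90}, and we again write $J:=J_I$.

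We begin with power maps. The tool is the $p$-power map on $\bar A/[\bar A,\bar A]$, whose derived invariance was shown in \cite{BHZ07}.

\begin{theorem}\label{thm:power}
Suppose that $A$ and $B$ are pure. Then the bijection $\beta$ attached to $I$ commutes with all power maps, and $R(\calA)\to R(\calB)$ is an isomorphism of $\lambda$-rings.
\end{theorem}
\begin{proof}
The $\lambda$-operations of a torsion-free $\lambda$-ring are determined by its Adams operations, which here are given by the power maps. By Theorem \ref{thm:beta}(c), it suffices to treat $p$-th powers.

For $a\in A$, let $t(a)\in B/[B,B]$ be the alternating sum of the Hattori--Stallings traces of $a$ on the projective right $B$-modules $C_n$. Then $I(\eta)(a)=\eta(t(a))$ for all $\eta\in\CF(B)$. Let $\bar t(a)$ be the image of $t(a)$ in $\bar B/[\bar B,\bar B]$. For any $k$-algebra, the $p$-power map is well defined and additive modulo commutators. Applying this to matrix algebras over $\bar B$ gives $\tr(X^p)\equiv\tr(X)^p$ modulo $[\bar B,\bar B]$. Hence $\bar t(a^p)=\bar t(a)^p$.

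Let $v\in[\calB]$ and $u:=\beta(v)$. By Lemma \ref{lem:height}(b), the forms $\nu_u$ and $\nu_v$ vanish modulo $p$ on all components other than $M_A(u)$ and $M_B(v)$. On these two components their kernels modulo $p$ are defined in terms of the bilinear form, so they correspond under $\theta_{M_B(v)}$. By Theorem \ref{thm:main}(a) and \eqref{eq:puig}, there is thus a scalar $c\in k^\times$ such that
\[ I(\eta)(ui)\equiv c\,\eta(vj)\pmod\frm\qquad\text{for all }\eta\in\CF(B,\calO). \]
Since $\CF(B,\calO)$ is dual to $B/[B,B]$, this means that $\bar t(ui)=c\,vj$. Taking $p$-th powers, we obtain
\begin{equation}\label{eq:power}
\bar t(u^pi)=c^p\,v^pj.
\end{equation}

Now let $\eta\in\Z\Irr(B)$ be pure of height zero, and let $\lambda$ be the indicator function of the $\calA$-class of $u^p$. The function $\xi:=(\lambda\circ\beta)*\eta$ lies in $\CF(B,\calO)$ by Proposition \ref{prop:brauer}(b). By \eqref{eq:star}, \eqref{eq:puig} and Lemma \ref{lem:height}(a),
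\[ I(\xi)(u^pi)=I(\eta)(u^pi)\notin\frm. \]
It follows from \eqref{eq:power} that $\xi(v^pj)=\lambda(\beta(v^p))\,\eta(v^pj)$ is nonzero. Hence $\beta(v^p)$ is the class of $u^p$.
\end{proof}

From here on, $A$ and $B$ are arbitrary. Let $H^*(\calA)\subseteq H^*(D,k)$ be the ring of $\calA$-stable elements, and let $\kappa_D:H^*(D,k)\to\HH^*(kD)$ be induction from the diagonal subgroup of $D\times D$. On complexes of $kD$-modules, $\kappa_D(y)$ acts as cup product with $y$. We need the following results of Linckelmann.

\begin{theorem}[{\cite[\S3 and \S5]{Li99}, \cite{Li10}}]\label{thm:linck}
There is a homomorphism of graded $k$-algebras $\tau_A:H^*(\calA)\to\HH^*(\bar A)$ with the following properties.
\begin{enumerate}
\item If $X$ is one of the bimodules $\bar Ai$ and $i\bar A$, then $\tau_A(y)$ and $\kappa_D(y)$ induce the same element of $\Ext^*(X,X)$ for every $y\in H^*(\calA)$.
\item The map $\tau_A$ induces an isomorphism modulo nilpotent elements.
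\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:notperfect}
Let $(u,v)\neq(1,1)$ be an $I$-Brauer element and set $Z:=\langle(u,v)\rangle\leq D\times E$. Then $k\otimes iCj$ is not a perfect complex of $kZ$-modules, and $u$ and $v$ have the same order.
\end{lemma}
\begin{proof}
From $d_A\circ I=J\circ d_B$ and the relations \eqref{eq:orth} for $B$, we get
\[ \sum_{\chi\in\Irr(B)}d^u_{I(\chi),\varphi}\,\overline{d^v_{\chi,\psi}}=(J_{u,v}C_v)_{\varphi\psi}. \]
Since $J_{u,v}\neq0$ and $C_v$ is nonsingular, this sum is nonzero for some irreducible Brauer characters $\varphi$ of $e_u$ and $\psi$ of $f_v$.

The idempotent $\br_{\langle u\rangle}(i)$ is fixed by the defect group $C_D(u)$ of $e_u$, and its image under $\br_{C_D(u)}$ is nonzero. It therefore has a source idempotent of $e_u$ as a summand, and does not annihilate $S_\varphi$. So $i$ has a primitive summand $a\in A^{\langle u\rangle}$ which corresponds to $\varphi$. Likewise $j$ has a primitive summand $b\in B^{\langle v\rangle}$ which corresponds to $\psi$.

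The complex $aCb$ is a summand of $iCj$ over $\calO Z$. The Lefschetz number of $(u,v)$ on it is $\sum_\chi I(\chi)(ua)\,\chi(v\inv b)$, which is the nonzero sum above. Characters of projective $\calO Z$-modules vanish at $(u,v)$, so $iCj$ is not perfect over $\calO Z$. Its terms are $\calO$-free, so its reduction is not perfect over $kZ$.

If $u$ and $v$ had different orders, then the subgroup of order $p$ in $Z$ would lie in $D\times1$ or in $1\times E$. The terms of $k\otimes iCj$ would be projective over that subgroup, and hence over the cyclic group $Z$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:orderp}
Every $u\in[\calA]$ of order $p$ occurs in exactly one $I$-Brauer element $(u,v)$, and the same holds for every $v\in[\calB]$ of order $p$. For such a pair, both elements have order $p$, the map $J_{u,v}$ is an isometry $L_B(v)_\zeta\to L_A(u)_\zeta$, and
\[ d_A^u\circ I=J_{u,v}\circ d_B^v. \]
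The blocks $e_u$ and $f_v$ have the same defect, the same number of simple modules, and integrally equivalent Cartan forms.
\end{theorem}
\begin{proof}
Since $J$ is bijective, each $u$ and each $v$ occurs in some $I$-Brauer element. Suppose that $u$ has order $p$ and that $(u,v)$ and $(u,v')$ are $I$-Brauer elements. By Lemma \ref{lem:notperfect}, $v$ and $v'$ have order $p$. For an element $x$ of order $p$, let $\iota_x$ be the homomorphism from $\Z/p$ which sends $1$ to $x$. The even part of $H^*(\Z/p,k)$ is the polynomial ring $k[z]$, where $z$ is the first Chern class of a fixed faithful linear character.

Let $y\in H^*(\calB)$ be homogeneous of even degree. We claim that $\iota_v^*(y)=\iota_{v'}^*(y)$. The equivalence $\bar C:=k\otimes C$ induces an isomorphism of graded algebras $\gamma:\HH^*(\bar B)\to\HH^*(\bar A)$ such that $x$ and $\gamma(x)$ induce the same element of $\Ext^*(\bar C,\bar C)$ \cite{Ri91}. By Theorem \ref{thm:linck}(b), there are a power $q$ of $p$ and a homogeneous $y'\in H^*(\calA)$ with
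\[ \gamma(\tau_B(y^q))=\tau_A(y'). \]
Consider the complex of $k[D\times E]$-modules
\[ Y:=k\otimes iCj=i\bar A\otimes_{\bar A}\bar C\otimes_{\bar B}\bar Bj. \]
By Theorem \ref{thm:linck}(a), the class $y'\times1-1\times y^q$ acts as zero on $Y$. Restricting along $\iota_{(u,v)}$, we find that the homogeneous element $\iota_u^*(y')-\iota_v^*(y)^q$ of $k[z]$ acts as zero on a complex which, by Lemma \ref{lem:notperfect}, is not perfect. Since $z$ acts invertibly on the stable category of $k[\Z/p]$, this element is zero. The same holds with $v'$ in place of $v$. Thus $\iota_v^*(y)^q=\iota_{v'}^*(y)^q$, and the claim follows.

Let $\lambda\in R(\calB)$. After adding a multiple of the regular character of $E$, we may assume that $\lambda$ is the character of a complex representation. Its Chern classes modulo $p$ then lie in $H^*(\calB)$. Let $m_r$, for $r\in\Z/p$, be the multiplicities of the linear characters of $\Z/p$ in $\lambda\circ\iota_v$. The total Chern class of $\lambda\circ\iota_v$ is $\prod_r(1+rz)^{m_r}$. By unique factorization it determines $m_r$ for $r\neq0$, and the degree of $\lambda$ then determines $m_0$. So the claim gives $\lambda(v)=\lambda(v')$. By Remark \ref{rem:separate}, $v=v'$.

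The complex $C^*$ induces $I\inv$, and $J\inv$ is the adjoint of $J$, so the same argument applies with $A$ and $B$ interchanged. Hence $J_{u,v}$ is the only nonzero matrix block of $J$ in its row and in its column. This gives the assertions about $J_{u,v}$. By Proposition \ref{prop:rigid} the lattices $L_B(v)$ and $L_A(u)$ are isometric. So are their duals, whose Gram matrices are $C_v$ and $C_u$. The defects agree by Proposition \ref{prop:brauer}(d).
\end{proof}

\begin{corollary}\label{cor:exponent}
Suppose that $D$ has exponent $p$. Then so does $E$, and the $I$-Brauer elements form the graph of a bijection $\beta:[\calB]\to[\calA]$. Composition with $\beta$ is an isomorphism of $\lambda$-rings $R(\calA)\to R(\calB)$.
\end{corollary}
\begin{proof}
The first sentence follows from Lemma \ref{lem:notperfect} and Theorem \ref{thm:orderp}. Consequently \eqref{eq:star} holds for every $\eta$, and the proofs of Theorem \ref{thm:beta}(b) and (c) apply unchanged. All $p$-th powers are trivial, so $\beta$ commutes with every power map.
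\end{proof}

\section{Structural properties of perfect isometries}

We finish with two consequences of Theorem \ref{thm:main} which hold for all blocks. Extend each $\sigma\in\Gal(\Q(\zeta)/\Q)$ so that it fixes the $p'$-roots of unity. Then $\sigma$ fixes all Brauer characters and permutes the irreducible characters of each block. Write $P_\sigma$ for the resulting automorphism of $\Z\Irr(A)$ or $\Z\Irr(B)$. For $\eta\in\Z\Irr(A)$ we have
\begin{equation}\label{eq:galois}
d_A(P_\sigma\eta)=\sigma(d_A(\eta)),
\end{equation}
where $\sigma$ acts on $(L_A)_\zeta$ through the coefficients.

\begin{theorem}\label{thm:galois}
Let $p$ be odd and let $I$ be a perfect isometry, with $J_I=\bigoplus_M\varepsilon_M\theta_M$ as in Theorem \ref{thm:main}. There is a perfect isometry $I_0:\Z\Irr(B)\to\Z\Irr(A)$ with $J_{I_0}=\bigoplus_M\theta_M$, and $I_0$ commutes with every $P_\sigma$. In particular, $A$ and $B$ have the same number of $p$-rational irreducible characters.
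\end{theorem}
\begin{proof}
Let $P:=P_{\sigma_{-1}}$. By \eqref{eq:galois}, the isometry $I':=P\circ I\circ P$ satisfies
\[ J_{I'}=\sigma_{-1}(J_I)=\bigoplus_M\varepsilon_M\inv\theta_M. \]
Hence $T:=I\inv\circ I'$ is an isometry of $\Z\Irr(B)$ for which $J_T$ is multiplication by $\varepsilon_M^{-2}$ on each $M_\zeta$. Choose $n$ with $2n\equiv1\pmod{p^N}$ and set $I_0:=I\circ T^n$. Then $J_{I_0}=\bigoplus_M\theta_M$, and $I_0$ is perfect by Proposition \ref{prop:brauer}(b). The matrix of $J_{I_0}$ has integer entries, so $I_0$ commutes with every $P_\sigma$ by \eqref{eq:galois}.
\end{proof}

Thus, for odd $p$, the perfect isometry predicted by Brou\'e's conjecture can be chosen to commute with these Galois automorphisms whenever it exists.

\begin{corollary}\label{cor:abelian}
If $A$ and $B$ are perfectly isometric and $D$ and $E$ are abelian, then $D\cong E$.
\end{corollary}
\begin{proof}
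In this proof, $\Gal(\Q(\zeta)/\Q)$ acts on $\Q(\zeta)\Irr(A)$ through the coefficients, fixing each irreducible character. For a component $M$ of $L_A$, set $V_M:=d_A\inv(\Q(\zeta)\otimes M)$. A perfect isometry $I$ commutes with this action. By Theorem \ref{thm:main}, it matches the subspaces $V_M$ for $B$ with those for $A$.

Fix $n\geq1$, and set $m:=1+p^n$ and $\Omega_n(D):=\{x\in D\mid x^{p^n}=1\}$. Let $M$ be a component of $L_A(u)$. By Proposition \ref{prop:brauer}(c), we have $d_A^{u^m}(\sigma_m\eta)=\sigma_m(d_A^u(\eta))$ for $\eta\in\Q(\zeta)\Irr(A)$. So $\sigma_m$ preserves $V_M$ if $u^m=u$, and it does not preserve $V_M$ if $u^m$ is not $\calA$-conjugate to $u$. Since $D$ is abelian, the $\calA$-automorphisms of $\langle u\rangle$ have order prime to $p$, whereas $u\mapsto u^m$ has $p$-power order. Thus one of these two cases occurs, and $V_M$ is $\sigma_m$-stable if and only if $u\in\Omega_n(D)$.

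Let $\lambda_D$ be the indicator function of $\Omega_n(D)$, and define $\lambda_E$ likewise. We have shown that $\lambda_D*-$ is the orthogonal projection onto the sum of the $\sigma_m$-stable subspaces $V_M$. Hence $I(\lambda_E*\eta)=\lambda_D*I(\eta)$ for all $\eta$. By Lemma \ref{lem:star}, for an integer $c$, the function $c\lambda_D$ is a virtual character if and only if $c\lambda_E$ is. The least positive such $c$ are $|D:\Omega_n(D)|$ and $|E:\Omega_n(E)|$ respectively. As $|D|=|E|$, we get $|\Omega_n(D)|=|\Omega_n(E)|$ for all $n$, and so $D\cong E$.
\end{proof}

Perfect isometries preserve the heights of irreducible characters \cite{Br90}. By the solution of Brauer's height zero conjecture \cite{KM13, MNST24}, it is therefore enough to assume in Corollary \ref{cor:abelian} that one of $D$ and $E$ is abelian.

\end{document}
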